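\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Quadratic algebras and Turaev--Turner link homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained construction of the Turaev--Turner homology theories for stable equivalence classes of link diagrams on surfaces, together with a proof of their invariance. Each edge of the cube of smoothings acts as multiplication by one element of a commutative algebra, and no topological quantum field theory is needed.
\end{abstract}

\section{Introduction}

An oriented link diagram on a closed oriented surface may be changed by a Reidemeister move, by an orientation-preserving homeomorphism, or by adding or removing a handle away from the diagram. The relation generated by these changes is called \emph{stable equivalence}, and its classes are Kauffman's virtual links. The subject of this paper is the theorem of Turaev and Turner \cite[Theorem 4.4]{TT}, which attaches a homology theory for such classes to each solution of three polynomial equations.

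Khovanov \cite{Kh} built his homology from the cube of smoothings of a planar diagram. Along an edge of that cube two circles merge or one circle splits. On a surface there is a third possibility, which we call a \emph{twist}: one circle becomes one circle. Manturov \cite{Ma1} sends twists to zero and works modulo two. Turaev and Turner allow nonzero maps. They classify unoriented two-dimensional topological quantum field theories (TQFTs), using the oriented classification and the classification of surfaces. They then apply theories of rank two to Bar-Natan's complex of cobordisms and appeal to his invariance theorem \cite{BN2}. Cobordism categories are also the basis of the related theories of Tubbenhauer \cite{Tu} and Tagami \cite{Ta}. For a presentation of the unoriented category, see Czenky \cite{Cz}.

The observation behind the present proof is that the maps in the cube are linear over an algebra that acts cyclically on every vertex. Each map is therefore multiplication by a single element, its \emph{weight}, which is $1$ for a merge, $\theta$ for a twist and $\delta$ for a split. A face commutes when two products of weights agree. This is automatic unless the two crossings of the face are joined by four arcs, and in that case it follows by comparing pairings of four objects. Invariance then needs only the behaviour of one small circle. We use no classification of surfaces or of TQFTs, no cobordism relations and no earlier invariance theorem. The classification of unoriented TQFTs in \cite{TT} is thus bypassed, and is not reproved here.

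Several ingredients are borrowed. The algebra and its structure maps are those of \cite{TT}. The closest direct construction is Manturov's integral theory \cite{Ma2}, where twists are again zero. It already uses generators depending on the orientation of a circle, alternating orientations at a crossing, and a check of faces. Describing the classical cube by quotients of one ring is standard; see for instance \cite{AD}. Our treatment of the Reidemeister moves is the cancellation argument of \cite{Kh,BN1,BN3}, written out in full. The contribution here is the calculation with weights, which handles all the Turaev--Turner parameters at once and replaces the construction of the TQFT.

In Section~\ref{sec:alg} we define the maps and prove that they commute. In Section~\ref{sec:cx} we form the complex and examine the Reidemeister moves. Section~\ref{sec:hom} concludes the proof of the following statement and gives an example.

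\medskip
\noindent\textbf{Theorem \ref{thm:main}.}
\emph{Suppose that elements $\lambda,\mu,\beta,a,t$ of a commutative unital ring $R$, with $a$ a unit, satisfy}
\begin{gather}
\lambda\beta=\mu\beta=0,\label{eq:1}\\
2a\lambda\mu-a^2\mu^2\lambda^2-a^2\mu^4t=2.\label{eq:2}
\end{gather}
\emph{They determine a complex $C(D)$ of free $R$-modules for each oriented link diagram $D$ on a closed oriented surface, and the homotopy type of $C(D)$ depends only on the stable equivalence class of $D$. Its homology is the link homology associated with $(\lambda,\mu,\beta,a,t)$ in \cite{TT}.}

\section{Algebras of one-manifolds and saddle maps}\label{sec:alg}

Throughout, $R$ and $\lambda,\mu,\beta,a,t$ are as in the theorem.

\subsection{The algebras}

Put
\[
h=\beta-a\lambda^2-a\mu^2t,\qquad V=R[x]/(x^2-hx-t),\qquad \theta(x)=\lambda+\mu x.
\]

\begin{lem}\label{lem:V}
The following hold in $V$.
\begin{enumerate}
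\item[(i)] $2\beta=0$, and $x\mapsto x+\beta$ defines an algebra involution $\phi$ of $V$.
\item[(ii)] $\beta\,\theta(x)=0$ and $\theta(x+\beta)=\theta(x)$.
\item[(iii)] $a\,\theta(x)^2=2x+\beta-h$.
\end{enumerate}
\end{lem}

\begin{proof}
Multiply \eqref{eq:2} and the definition of $h$ by $\beta$. By \eqref{eq:1} we get $2\beta=0$ and $\beta h=\beta^2$. Hence $(x+\beta)^2-h(x+\beta)=x^2-hx$, which proves (i). Part (ii) follows from \eqref{eq:1}. Finally,
\[
a\,\theta(x)^2=(a\lambda^2+a\mu^2t)+(2a\lambda\mu+a\mu^2h)\,x.
\]
The first bracket is $\beta-h$. As $\mu\beta=0$, the second is the left side of \eqref{eq:2}.
\end{proof}

\begin{defn}
Let $\Gamma$ be a compact one-manifold, possibly with boundary. The commutative $R$-algebra $A(\Gamma)$ has one generator $x_\gamma$ for each \emph{oriented} component $\gamma$ of $\Gamma$, subject to
\[
x_\gamma^2=hx_\gamma+t,\qquad x_{-\gamma}=x_\gamma+\beta.
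\]
\end{defn}

By Lemma~\ref{lem:V}(i), a choice of orientation identifies $A(\Gamma)$ with a tensor product of copies of $V$, one for each component. In particular $A(\Gamma)$ is a free $R$-module. An inclusion $E\subset\Gamma$ induces an algebra map $A(E)\to A(\Gamma)$, which is onto if $E$ meets every component. We use the same symbol for an element and its image.

\subsection{Saddle maps}

Let $\Gamma$ and $\Gamma'$ be closed one-manifolds in a surface which have the same part $E$ outside the interior of a disc $B$. We call $\Gamma\to\Gamma'$ a \emph{saddle} if $E$ meets $\partial B$ in four points, numbered $1,2,3,4$ in cyclic order, so that $\Gamma\cap B$ consists of the arcs $12$ and $34$, and $\Gamma'\cap B$ of the arcs $14$ and $23$. Any of the four points may be chosen as the point $1$.

Let $x_i\in A(E)$ be the generator of the arc of $E$ ending at $i$, oriented away from $B$ at $i$ if $i$ is odd and towards $B$ if $i$ is even. Each arc inside $B$ joins an odd point to an even one, so
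\begin{equation}\label{eq:quot}
A(\Gamma)=A(E)/(x_1-x_2,\ x_3-x_4),\qquad
A(\Gamma')=A(E)/(x_1-x_4,\ x_2-x_3).
\end{equation}
Put
\[
\theta_B=\theta(x_1),\qquad \delta_B=a^{-1}(x_1+x_3-h).
\]
The \emph{type} and the \emph{weight} $w$ of the saddle are determined by the way in which $E$ pairs the four points.
\begin{center}
\begin{tabular}{c|c|c|c}
$E$ joins $1$ to & type & change in the number of circles & weight $w$\\ \hline
$2$ & merge & $-1$ & $1$\\
$3$ & twist & $0$ & $\theta_B$\\
$4$ & split & $+1$ & $\delta_B$
\end{tabular}
\end{center}

\begin{lem}\label{lem:S}
There is a unique $A(E)$-linear map $S\colon A(\Gamma)\to A(\Gamma')$ with $S(1)=w$, and it does not depend on the numbering of the four points. For a twist, $\delta_B=\theta_B^2$ in $A(\Gamma')$.
\end{lem}

\begin{proof}
By \eqref{eq:quot}, existence and uniqueness amount to the equation $w(x_1-x_3)=0$ in $A(\Gamma')$. For a merge, $x_1=x_2=x_3$ there. For a split,
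\[
a\,\delta_B(x_1-x_3)=(x_1^2-hx_1)-(x_3^2-hx_3)=0.
\]
For a twist, $x_1$ and $x_3$ belong to opposite orientations of one arc, so $x_3=x_1+\beta$. Lemma~\ref{lem:V}(ii) then gives $\theta_B(x_1-x_3)=0$, and Lemma~\ref{lem:V}(iii) gives $\delta_B=\theta_B^2$.

In $A(\Gamma')$ we have $x_1+x_3=x_2+x_4$, and reversing two orientations changes such a sum by $2\beta=0$. So $\delta_B$ is independent of the numbering. For a twist, all four points lie on one circle of $\Gamma'$, and $\theta_B$ is independent of the numbering by Lemma~\ref{lem:V}(ii).
\end{proof}

\subsection{Pairs of saddles}

Consider saddles in two disjoint discs $B$ and $B'$. They give four one-manifolds $\Gamma_{ij}$, where $i\in\{0,1\}$ records the picture in $B$ and $j\in\{0,1\}$ the picture in $B'$.

\begin{prop}\label{prop:square}
The two composites of saddle maps $A(\Gamma_{00})\to A(\Gamma_{11})$, through $A(\Gamma_{10})$ and through $A(\Gamma_{01})$, are equal.
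\end{prop}

\begin{proof}
Let $F$ be the common part of the $\Gamma_{ij}$ outside both discs. All four maps are $A(F)$-linear, their weights come from $A(F)$, and $1$ generates $A(\Gamma_{00})$ over $A(F)$. It suffices to show that the products of the weights along the two routes agree in $A(\Gamma_{11})$.

Suppose that fewer than four arcs of $F$ run from $B$ to $B'$. Then each disc has an arc of $F$ with both ends on it. That arc determines the type of the saddle in the disc, whatever happens in the other disc. So both routes have the same two weights.

Now suppose that all four arcs run from $B$ to $B'$, and disregard the closed components of $F$. Take the two points numbered $1$ on the same arc. Then $\theta_B=\theta_{B'}$ by Lemma~\ref{lem:V}(ii); call this element $\theta$. There are three ways to divide the four arcs into pairs, and the two pictures in each disc realise two of them. The manifold $\Gamma_{ij}$ has two circles if its pairings in $B$ and $B'$ agree, and one circle otherwise.

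If the discs realise the same two pairings, they also omit the same one, namely the pairing of opposite points. So the two points numbered $3$ lie on the same arc, and $\delta_B=\delta_{B'}$ because $2\beta=0$. The number of circles alternates between one and two around the square. Each route consists of a merge and a split, and both products are $\delta_B$.

Otherwise the discs share exactly one pairing, so exactly one $\Gamma_{ij}$ has two circles. Up to exchanging the discs there are three possibilities.
\begin{itemize}
\item It is $\Gamma_{00}$. Each route is a merge followed by a twist, and both products are $\theta$.
\item It is $\Gamma_{10}$. One route is a split in $B$ followed by a merge, with product $\delta_B$. The other consists of two twists, with product $\theta^2$. Since $\Gamma_{01}\to\Gamma_{11}$ is a twist in $B$, these agree by Lemma~\ref{lem:S}.
\item It is $\Gamma_{11}$. Each route is a twist followed by a split, and the products are $\theta\delta_{B'}$ and $\theta\delta_B$. Both $\delta_B$ and $\delta_{B'}$ have the form $a^{-1}(x_\gamma+x_{\gamma'}-h)$, where $\gamma,\gamma'$ are the two circles of $\Gamma_{11}$ with some orientations. They differ by a multiple of $\beta$, and $\theta\beta=0$.\qedhere
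\end{itemize}
\end{proof}

\section{The complex of modules for a diagram on a surface}\label{sec:cx}

\subsection{The definition}

Let $D$ be an oriented link diagram on a closed oriented surface, with crossings numbered $1,\dots,n$, of which $n_-$ are negative. We label the two smoothings of a crossing in the usual way: the one compatible with the orientation of $D$ is labelled $0$ at a positive crossing and $1$ at a negative crossing. These labels do not depend on the orientation of $D$. Each $s\in\{0,1\}^n$ gives a closed one-manifold $\Gamma_s$. With $|s|=s_1+\dots+s_n$, set
\[
C^i(D)=\bigoplus_{|s|=i+n_-}A(\Gamma_s).
\]
If $s'$ is obtained from $s$ by changing $s_j$ from $0$ to $1$, then $\Gamma_s\to\Gamma_{s'}$ is a saddle. Let the corresponding component of $d$ be $(-1)^{s_1+\dots+s_{j-1}}S$, and let all other components be zero.

\begin{prop}\label{prop:complex}
We have $d^2=0$. Up to isomorphism, the complex $C(D)$ is independent of the numbering of the crossings.
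\end{prop}

\begin{proof}
The faces of the cube commute by Proposition~\ref{prop:square}, and the signs make them anticommute. If the numbers $j$ and $j+1$ are exchanged, multiplication by $(-1)^{s_js_{j+1}}$ on $A(\Gamma_s)$ is an isomorphism between the two complexes.
\end{proof}

\subsection{Reidemeister moves}

Let $N$ be a disc in which a move takes place. For a crossingless tangle $T$ in $N$, write $[T]$ for the complex of the diagram that is $T$ inside $N$ and $D$ outside, omitting the shift by $n_-$. No orientation is needed for this. By Proposition~\ref{prop:square}, a saddle inside $N$ gives a chain map $S\colon[T]\to[T']$.

\begin{lem}\label{lem:local}
Let $T$ and $T'$ be crossingless tangles in $N$ without closed components.
\begin{enumerate}
\item[(i)] The complex $[T]$ depends only on how $T$ pairs its endpoints. A saddle map $[T]\to[T']$ depends only on the pairings given by $T$ and $T'$.
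\item[(ii)] Let $O\subset N$ be a circle disjoint from $T$, and let $y=x_O$ for either orientation. Then $[T\sqcup O]=[T]\oplus y[T]$ as complexes. A saddle merging $O$ into an arc of $T$ is the identity on the first summand. A saddle splitting $O$ off an arc of $T$ is $v\mapsto a^{-1}yv$ modulo the first summand.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G$ be the part of a smoothing outside $N$. As in \eqref{eq:quot}, $A(G\cup T)$ is the quotient of $A(G)$ by one relation for each pair of endpoints joined by $T$. The types and weights of saddles outside $N$ also depend only on this pairing. A saddle $T\to T'$ joins two different arcs of $T$, since a saddle on a single arc in a disc cuts off a circle. Its four points therefore lead along $T$ to the four endpoints whose partners change, and its type and weight can be read off at those endpoints. This proves (i).

For (ii), the algebra $A(G\cup T\sqcup O)$ is free over $A(G\cup T)$ with basis $1,y$. Saddle maps outside $N$ commute with $y$ and their weights do not involve it, which gives the decomposition. The merge and the split are $A(G)$-linear. The first has weight $1$, and the second has weight $a^{-1}y$ plus an element of $A(G\cup T)$.
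\end{proof}

\begin{prop}\label{prop:reid}
A Reidemeister move does not change the homotopy type of $C(D)$.
\end{prop}

\begin{proof}
Number the crossings in $N$ first, and let $C$ be $C(D)$ without the shift by $n_-$. Then $C$ is the sum of pieces $C_u=[T_u]$, where $T_u$ runs over the smoothings of the tangle in $N$. The piece $C_u$ has its degrees raised by $|u|$ and its differential multiplied by $(-1)^{|u|}$, and the pieces are joined by signed saddle maps. In each tangle below, exactly one $T_u$ contains a circle. We write that piece as $P\oplus yP$, following Lemma~\ref{lem:local}(ii).

In each case we give subcomplexes $X\subset Y\subset C$ such that each of $X$ and $C/Y$ is zero or the cone of an isomorphism. Then $C\leftarrow Y\to Y/X$ are quasi-isomorphisms. All three complexes will be bounded and free in each degree. The cones of these two maps are then bounded acyclic complexes of free modules, hence contractible, and so $C\simeq Y/X$. Below, $I$ denotes a trivial tangle.

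\smallskip
\emph{First move.} For a positive curl, $C_0=P\oplus yP$ merges to $C_1=[I]$. Take $X=P\oplus C_1$ and $Y=C$. By Lemma~\ref{lem:local}(ii), $X$ is the cone of an isomorphism, and $Y/X=yP\cong[I]$.

For a negative curl, $C_0=[I]$ splits to $C_1=P\oplus yP$. Take $X=0$ and $Y=P$. Then $C/Y$ is the cone of the isomorphism $C_0\to yP$, and $Y$ is a copy of $[I]$ with degrees raised by one. The extra negative crossing cancels this shift.

\smallskip
\emph{Second move.} We use braid notation for tangles, allowing any orientations of the strands. Let $\sigma$ be the crossing whose $0$-smoothing is $I$ and whose $1$-smoothing is the cup--cap tangle $e$. For $\sigma^{-1}$ the labels are exchanged. The tangle $\sigma\sigma^{-1}$ has
\[
C_{00}=[e],\qquad C_{10}=[ee]=P\oplus yP,\qquad C_{01}=[I],\qquad C_{11}=[e].
\]
Take $X=P\oplus C_{11}$ and $Y=X\oplus C_{01}$. By Lemma~\ref{lem:local}(ii), the maps $P\to C_{11}$ and $C_{00}\to yP$ are isomorphisms, and their cones are $X$ and $C/Y$. The quotient $Y/X$ is $[I]$ with degrees raised by one. Exactly one of the two crossings is negative, so the shift again cancels. Turning the disc through a half turn gives the case $\sigma^{-1}\sigma$.

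\smallskip
\emph{Third move.} This move preserves $n_-$. Turn the disc so that the strand of intermediate height is the middle strand of a braid. The move then relates $b=\sigma_1\sigma_2\sigma_1$ to $b'=\sigma_2\sigma_1\sigma_2$, or $b^{-1}$ to $b'^{-1}$. The latter case follows from the former and second moves, through
\[
b^{-1}\sim b^{-1}b'b'^{-1}\sim b^{-1}b\,b'^{-1}\sim b'^{-1}.
\]
For $b$ the pieces are
\begin{gather*}
C_{000}=[I],\qquad C_{100}=C_{001}=[e_1],\qquad C_{010}=[e_2],\\
C_{110}=[e_1e_2],\qquad C_{011}=[e_2e_1],\qquad
C_{101}=[e_1e_1]=P\oplus yP,\qquad C_{111}=[e_1e_2e_1]=[e_1].
\end{gather*}
Let $Z\cong[e_1]$ be the diagonal of $C_{100}\oplus C_{001}$, and take
\[
X=P\oplus C_{111},\qquad
Y=X\oplus C_{000}\oplus Z\oplus C_{010}\oplus C_{110}\oplus C_{011}.
\]
The two maps from $C_{000}$ to $C_{100}$ and $C_{001}$ are equal by Lemma~\ref{lem:local}(i). By Lemma~\ref{lem:local}(ii), the component $C_{100}\oplus C_{001}\to yP$ of $d$ is $(v,v')\mapsto a^{-1}y(v'-v)$, which is onto with kernel $Z$. Hence $Y$ is a subcomplex and $C/Y$ is the cone of an isomorphism. So is $X$, as before. The quotient $Y/X$ is the total complex of
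\begin{gather*}
[I]\longrightarrow[e_1]\oplus[e_2]\longrightarrow[e_1e_2]\oplus[e_2e_1],\\
v\mapsto(Sv,\,Sv),\qquad (v_1,v_2)\mapsto(Sv_2-Sv_1,\ Sv_1-Sv_2).
\end{gather*}
By Lemma~\ref{lem:local}(i), each $S$ here is determined by its source and target tangles. The same computation for $b'$ gives this description with the indices $1$ and $2$ exchanged. That exchange only reorders the summands, so $b$ and $b'$ lead to the same complex.
\end{proof}

\section{Link homology}\label{sec:hom}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $\lambda,\mu,\beta,a,t\in R$ satisfy \eqref{eq:1} and \eqref{eq:2}, with $a$ a unit. The homotopy type of $C(D)$ depends only on the stable equivalence class of $D$. Its homology is the link homology associated with $(\lambda,\mu,\beta,a,t)$ in \cite{TT}.
\end{thm}

\begin{proof}
The complex is built from an arbitrarily small oriented neighbourhood of $D$. Its isomorphism class is therefore unchanged by orientation-preserving homeomorphisms and by adding or removing handles away from $D$. Propositions~\ref{prop:complex} and~\ref{prop:reid} complete the proof of invariance.

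It remains to compare definitions. In \cite[Section 2]{TT} the parameters give the algebra $V$, with its multiplication $m$, the involution $\phi$, the element $\theta(x)$ and the coproduct
\[
\Delta(v)=a^{-1}(v\otimes1)(x\otimes1+1\otimes x-h).
\]
A circle is assigned one copy of $V$ for each orientation, the two copies being identified by $\phi$. Taking the tensor product over circles gives our $A(\Gamma)$. Apart from cylinders, the cobordism along an edge of the cube is a pair of pants or a twice punctured projective plane. A pair of pants acts by $m$ or $\Delta$ when its circles are oriented compatibly, as they are by our orientations at the points $1,2,3,4$. The punctured projective plane acts as multiplication by $\theta(x)$. These are our maps of weights $1$, $\delta_B$ and $\theta_B$. The signs and degrees in \cite[Section 3]{TT} are also ours, so the two complexes are isomorphic.
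\end{proof}

\subsection{An example over $\mathbb Z$ and over $\mathbb F_2$}

Let $D$ consist of a meridian and a longitude of the torus, meeting in one positive crossing. The only edge of the cube is a twist, so $C(D)$ is multiplication by $\theta(x)$ from $V$ in degree $0$ to $V$ in degree $1$.

Over $\mathbb Z$, take $(\lambda,\mu,\beta,a,t)=(1,1,0,1,-1)$. Then $V=\mathbb Z[i]$ and $\theta(x)=1+i$, so the homology is $\mathbb Z/2$ in degree $1$. Over $\mathbb F_2$, take $\lambda=\beta=t=0$ and $a=1$, so that $V=\mathbb F_2[x]/(x^2)$ and $\theta(x)=\mu x$. The homology has total dimension four for $\mu=0$, which is the theory of \cite{Ma1}, and total dimension two for $\mu=1$.

\end{document}
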